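\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vv}{\mathbf{v}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm_intro}{Theorem}
\newtheorem{cor_intro}[thm_intro]{Corollary}

\begin{document}

\title[Flats and simplicial volume in dimension five]{Flats and simplicial volume of analytic five-manifolds of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed real analytic Riemannian $5$-manifold of nonpositive sectional curvature. We prove that the simplicial volume of $M$ vanishes if and only if its universal covering has a Euclidean factor. This confirms in dimension five an expectation of Connell, Ruan and Wang, and proves for analytic metrics in this dimension Gromov's conjecture that negative Ricci curvature forces positive simplicial volume. The main step extends a theorem of Schroeder from dimension four to dimension five: if $M$ has rank one, then all its flats lie in finitely many compact totally geodesic submanifolds of higher rank. We also show, for smooth metrics in every dimension, that the simplicial volume is positive as soon as some open set meets no flat triangle.
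\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a closed connected oriented Riemannian manifold of nonpositive sectional curvature, with universal covering $X$. The simplicial volume $\|M\|$ is positive if the curvature is negative~\cite{Gromov} or if $X$ is a symmetric space of non-compact type~\cite{LS,BK}, and it vanishes if $X$ has a Euclidean de Rham factor. Much less is known between these extremes.

A conjecture of Gromov (see~\cite{Savage}) predicts that $\|M\|>0$ whenever the Ricci curvature is negative definite. Connell and Wang conjectured that it is enough to ask this at one point~\cite[Conjecture 4.1]{CW}. For real analytic metrics, Connell, Ruan and Wang expect every manifold of rank one to have positive simplicial volume~\cite[Section 1.3]{CRW2}. By rank rigidity, a Euclidean factor would then be the only cause of vanishing. Our main theorem settles this question in the first open dimension:

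\begin{thm_intro}\label{main:thm}
Let $M$ be a closed connected oriented real analytic Riemannian $5$-manifold of nonpositive sectional curvature. Then $\|M\|>0$ if and only if its universal covering has no Euclidean de Rham factor.
\end{thm_intro}

The Ricci tensor vanishes along a Euclidean factor, so we get the following:

\begin{cor_intro}\label{ricci:cor}
Let $M$ be as in Theorem~\ref{main:thm}. If the Ricci curvature of $M$ is negative definite at one point, then $\|M\|>0$.
\end{cor_intro}

Gromov's conjecture was proved in dimension three by Connell and Wang~\cite{CW}, and in dimension four by Kim and Wan~\cite{KW}. Together with~\cite{CRW1}, the latter paper also gives the four-dimensional version of Theorem~\ref{main:thm}. It proceeds by bounding the Euler characteristic in terms of the simplicial volume, and this gives no information in odd dimensions. In general dimension $n$, positivity is known if the $(\lfloor n/4\rfloor+1)$-Ricci curvature is negative at a point~\cite{CW}. It is also known if $M$ contains an isolated closed totally geodesic hypersurface, which covers analytic manifolds of rank one with a flat of codimension one~\cite{CRW2}.

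Theorem~\ref{main:thm} rests on a description of the flats of $X$. We call a complete totally geodesic submanifold of $X$ \emph{periodic} if its stabilizer in $\pi_1(M)$ acts cocompactly on it. Bangert and Schroeder showed that in the analytic case the existence of a $k$-flat implies the existence of a periodic one~\cite{BS}. In dimension four and rank one, Schroeder proved that every maximal higher rank submanifold is periodic~\cite{Schroeder}. Such submanifolds may intersect in intricate patterns~\cite{AS}. We prove the following:

\begin{thm_intro}\label{flats:thm}
Let $M$ be a closed real analytic $5$-manifold of nonpositive curvature and rank one. Then $X$ contains finitely many periodic proper totally geodesic submanifolds, each of them a non-trivial Riemannian product, whose translates under $\pi_1(M)$ contain every flat of dimension at least two.
\end{thm_intro}

In particular, some open subset of $X$ meets no flat. The next result turns this into positivity, with no assumption on dimension or analyticity. By a \emph{flat triangle} we mean a totally geodesic copy of a non-degenerate Euclidean triangle.

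\begin{thm_intro}\label{criterion:thm}
Let $M$ be a closed connected oriented smooth manifold of nonpositive curvature and dimension $n\geq 2$. If some non-empty open subset of $X$ meets no flat triangle, then $\|M\|>0$.
\end{thm_intro}

The idea of localizing the fundamental class near one point is due to Connell and Wang~\cite{CW}, who need an infinitesimal condition at that point. We write the class as a sum of non-invariant cocycles, indexed by an orbit, whose absolute values have uniformly bounded sum. Decompositions of this kind appear in~\cite{FPS} and in~\cite[Lemma 4.1]{BF}. Our summands are copies of Sullivan's cocycle~\cite{Sullivan}, modified by a chain construction borrowed from the theory of projection complexes~\cite{BBFS}.

We do not settle Gromov's conjecture for smooth metrics in dimension five, nor for analytic metrics in higher dimensions. Our proof of Theorem~\ref{flats:thm} needs the relevant families of flats to depend on at most four parameters.

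\subsection*{Plan of the paper}
Section~\ref{prelim:sec} collects the background on totally geodesic submanifolds and their families. In Section~\ref{volume:sec} we exploit the fact that these families have finite volume. Sections~\ref{singular:sec} and~\ref{regular:sec} prove Theorem~\ref{flats:thm}. In Section~\ref{cocycle:sec} we prove Theorem~\ref{criterion:thm} and deduce Theorem~\ref{main:thm}.

\section{Flats and parallel sets}\label{prelim:sec}
Until the end of Section~\ref{regular:sec}, $M=X/\Gamma$ is a closed connected real analytic manifold of nonpositive curvature.

\subsection{Subspaces}
A \emph{subspace} is a complete connected totally geodesic submanifold of $X$. A \emph{$k$-flat} is a subspace isometric to $\R^k$, a \emph{line} is a $1$-flat, and a \emph{flat} is a $2$-flat. A subspace is \emph{reducible} if it is a non-trivial Riemannian product. In that case each of its lines lies in one of its flats. Subspaces at finite Hausdorff distance are called \emph{parallel}. We use the following standard facts (see~\cite{BGS,Ballmann,BS}).

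\begin{enumerate}
\item[(A)] Every connected totally geodesic submanifold extends to a subspace of the same dimension. The union $\Par(Y)$ of the subspaces parallel to a subspace $Y$ is a subspace, and splits as $Y\times Y^\perp$. If $A<\Gamma$ is abelian, then the set $\Min(A)$ on which all its elements have minimal displacement is a subspace.
\item[(B)] The translates of a periodic subspace are locally finite. If $H,H'$ are periodic, then the intersection of their stabilizers acts cocompactly on the intersection of $H'$ with any closed tubular neighbourhood of $H$. In particular, $H\cap H'$ is periodic or empty. The centralizer of an abelian group $A<\Gamma$ acts cocompactly on $\Min(A)$.
\item[(C)] The manifold $M$ has \emph{rank one} if some geodesic has no non-zero perpendicular parallel Jacobi field. In this case $X$ is irreducible and, by analyticity, the unit vectors tangent to flats form a set with empty interior. Otherwise, $X$ is reducible or a symmetric space of higher rank~\cite{Ballmann,BuSp}. Irreducible symmetric spaces of higher rank have dimension at least five.
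\item[(D)] Suppose $X=\R^k\times Y$, where $Y$ has no Euclidean factor. Then $\Gamma$ has a finite index subgroup $\Z^k\times\Lambda$, where $\Z^k$ is a lattice of translations of $\R^k$ and $\Lambda$ acts freely, properly and cocompactly on $Y$~\cite{Eb1,Eb3}. If $X$ is reducible, has no Euclidean factor and is not symmetric, then a finite covering of $M$ is a Riemannian product~\cite{Eb2}.
\end{enumerate}

\subsection{Families of subspaces}
As in~\cite{BS}, we organize subspaces into subanalytic sets. Let $V_d$ be the bundle of orthonormal $d$-frames of $M$. A frame $\vv=(v_1,\dots,v_d)$ determines the geodesic $c_\vv$ with initial vector $v_1$, and parallel transport along $c_\vv$ defines an analytic flow $\varphi_t$ on $V_d$.

A \emph{family} of $d$-dimensional subspaces is a subanalytic set $K\subseteq V_d$ which is invariant under $\varphi_t$ and $SO(d)$ and consists of frames tangent to (images of) $d$-dimensional subspaces. We also view $K$ as a $\Gamma$-invariant collection of framed subspaces of $X$, its \emph{members}. Its \emph{transverse dimension} is
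$$
D(K)=\dim K-d(d+1)/2\ .
$$
A \emph{stratum} is a family which is a connected analytic submanifold. All the conditions on subspaces that we consider (being flat, reducible, contained in a given periodic subspace, and so on) define families. Indeed, they are obtained from analytic equations, such as the vanishing of components of the tensors $\nabla^jR$, by projections and Boolean operations.

The theory of subanalytic sets~\cite{BM,Tamm,Hardt} gives the following properties. Every family is a finite disjoint union of strata, and every stratum has finite volume. The closure $\overline K$ of a family is a family, and $D(\overline K\setminus K)<D(K)$. The \emph{lifts} of a stratum, i.e., the components of its preimage in the frame bundle of $X$, are locally finite, and the stabilizer of a lift acts cocompactly on its closure. In particular, a stratum with $D=0$ consists of the translates of one periodic subspace. Finally, if a lift is covered by countably many closed analytic sets, then it lies in one of them, by Baire's theorem.

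\subsection{Jacobi fields}
Let $K$ be a stratum and $P$ a member. A tangent vector to $K$ at a frame of $P$ gives an infinitesimal deformation of $P$. The normal components of these deformations form a vector space $T_P$ of dimension $D(K)$. Every $J\in T_P$ restricts to a Jacobi field on each geodesic of $P$, and $|J|$ is convex. Thus $J$ is bounded along a line if and only if it is parallel along it, and then it is parallel along all the parallel lines of $P$. (A field which vanishes on a line counts as parallel along it.)

For a frame $\vv$ of $P$, let $\xi_J(\vv)\in T_\vv K$ be the vector whose deformation field is exactly $J$. The orthogonal trajectories of a path of subspaces identify these subspaces isometrically. Hence $\xi_J$ preserves intrinsic conditions on frames, such as $v_1$ being tangent to the Euclidean factor of $P$. If the deformation fields of a path of subspaces are parallel along them, then all the trajectories have the same length, so the subspaces are mutually parallel.

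\begin{lemma}\label{integrate:lem}
Let $K'$ be an analytic submanifold of $K$, and suppose that the first $j$ vectors of each $\vv\in K'$ are tangent to a $j$-dimensional subspace $Q_\vv$. Suppose that for a dense set of frames $\vv\in K'$ there is $J\in T_P$ which is parallel along $Q_\vv$, is non-zero at the base point, and has $\xi_J(\vv)$ tangent to $K'$. Then some $Q_\vv$ is parallel to a subspace which is not contained in the corresponding member $P$.
\end{lemma}

\begin{proof}
Parallelism and tangency are linear conditions on $J$ which depend analytically on $\vv$. Their solutions form a vector bundle over a dense open set. Choose a local section which is non-zero at the base point, and follow an integral curve of the corresponding vector field on $K'$.
\end{proof}

We call $K$ \emph{non-degenerate} if, for some frame $\vv\in K$, no non-zero element of $T_P$ is parallel along $c_\vv$. This then holds on an open invariant set of full measure, namely outside a proper analytic subset.

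We will use the symplectic form $\Omega(J_1,J_2)=\langle J_1',J_2\rangle-\langle J_1,J_2'\rangle$ on the Jacobi fields along a geodesic, which does not depend on time. The fields which are bounded for $t\geq0$ are called \emph{stable}. They form a Lagrangian subspace, and their derivatives are also bounded for $t\geq0$.

\section{The volume of a stratum}\label{volume:sec}
Let $K$ be a non-degenerate stratum whose members have codimension $m$, and set $D=D(K)$. For $\vv\in K$, let $Q$ be either the line $c_\vv$ or a flat of $P$ containing it. In the second case we require $Q$ to be constant along the orbits of $\varphi_t$, and to depend continuously on $\vv$ in an open invariant set of full measure. Let $\|J\|_t$ be the $L^2$-norm of $J\in T_P$ on the unit ball of $Q$ centered at $c_\vv(t)$. This is a convex function of $t$. It is a norm on $T_P$ for $\vv$ in an open invariant set $K_0$ of full measure, and up to uniform factors it lies between $|J|+|J'|$ and $|J|+|\nabla J|$, evaluated at $c_\vv(t)$.

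The space $T_\vv K$ is the orthogonal sum of the tangent space to the frame bundle of $P$ and of the space of the vectors $\xi_J(\vv)$. The flow preserves both summands, and preserves volume on the first one. Therefore
\begin{equation}\label{jac:eq}
\Jac\varphi_t(\vv)\geq C(\vv)\,\vol_t(T_P)\ ,\qquad \int_K\Jac\varphi_t=\vol(K)<\infty\ ,
\end{equation}
where $C(\vv)>0$ and $\vol_t$ is the volume of a fixed basis with respect to $\|\cdot\|_t$. By Fatou's lemma, $\vol_t(T_P)$ cannot tend to infinity on a set of positive measure, as $t\to+\infty$ or as $t\to-\infty$.

\begin{lemma}\label{volume:lem}
\begin{enumerate}
\item We have $D\leq 2m$. If $D=2m$, then the unit vectors tangent to the members of $K$ form a set with non-empty interior.
\item We have $D\neq1$ and $D\neq 2m-1$.
\item If $D>0$, then for almost every $\vv$ there is a non-zero $J\in T_P$ such that $\|J\|_t\to0$ as $t\to+\infty$. The same holds for $t\to-\infty$.
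\end{enumerate}
\end{lemma}

\begin{proof}
(1): For $\vv\in K_0$, restriction embeds $T_P$ in the $2m$-dimensional space of Jacobi fields along $c_\vv$ which are normal to $P$. If it is onto, then $\vv\mapsto v_1$ is a submersion.

(2): In both cases the kernel of $\Omega$ on $T_P$ is spanned by one field $J$. On $T_P/\R J$ the form $\Omega$ is non-degenerate and uniformly bounded with respect to the quotient norms. So the volume of this quotient is bounded below, and $\vol_t(T_P)\geq C\|J\|_t$ for some $C>0$. As $J$ is not parallel, the right-hand side tends to infinity in at least one time direction. This contradicts~\eqref{jac:eq}.

(3): Suppose that there is no such field for $\vv$ in a set $Z\subseteq K_0$ of positive measure. For $\vv\in Z$, let $S\subseteq T_P$ be the space of fields which are stable along $c_\vv$. Then $\lim_{t\to+\infty}\|\cdot\|_t$ is a norm on $S$. Every non-zero class in $T_P/S$ pairs non-trivially under $\Omega$ with some stable field, so the quotient norms on $T_P/S$ are bounded below for $t\geq0$. After shrinking $Z$, we thus have $\Jac\varphi_t\geq C>0$ on $Z$ for all $t\geq0$.

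Choose a compact set $K_1\subseteq K_0$ whose complement has volume less than $C\vol(Z)/2$. Every $\varphi_t$ with $t\geq0$ sends at least half of $Z$ into $K_1$. Hence a subset of $Z$ of positive measure visits $K_1$ at arbitrarily large times. By non-degeneracy, convexity and compactness, there is $L$ such that
$$
\max\{\|J\|_{t-L},\|J\|_{t+L}\}\geq2\|J\|_t\qquad\text{for all } J\in T_P,\text{ whenever }\varphi_t(\vv)\in K_1\ .
$$
So $\|J\|_t$ cannot have a finite non-zero limit, and $S=0$ on this subset. Convexity now gives $\|J\|_t\to\infty$ uniformly on the unit sphere of $T_P$, against~\eqref{jac:eq}. The case $t\to-\infty$ is symmetric.
\end{proof}

\begin{lemma}\label{two:lem}
Suppose that $D=2$, and that the members of $K$ are flats, or $3$-flats, or products of a line with a non-flat surface. Then every flat $F$ in a member $P$ contains a line along which all the elements of $T_P$ are parallel.
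\end{lemma}

\begin{proof}
We apply Lemma~\ref{volume:lem} with $Q$ the flat spanned by $v_1,v_2$ in the first two cases, and with $Q$ the flat of $P$ containing $c_\vv$ in the third one. The conclusion is a closed condition, so it suffices to prove it for almost every $F$.

Identify $F$ with $\R^2$, and let $\|J\|_x$ be the $L^2$-norm of $J$ on the unit disc centered at $x$. By the Jacobi equation, $\|J\|_x\leq C\|J\|_{x'}$ whenever $|x-x'|\leq1$. For a unit vector $w$, let $S(w)\subseteq T_P$ be the space of fields which are bounded along the ray $\R_+w$. We may assume that, for almost every $w$, some non-zero field satisfies $\|J\|_{rw}\to0$ as $r\to\infty$. The relation $J\in S(w)$ is closed, and for fixed $J$ it defines a convex cone. In particular $S(w)\neq0$ for every $w$.

We claim that $S$ is locally constant on the open set where $\dim S(w)=1$. There $S$ is continuous, and its fibers in a short arc are intervals. So locally $S(w)$ is spanned by $J_w=J_0+g(w)J_1$, where $J_0,J_1$ is a basis of $T_P$ and $g$ is continuous and monotone. For $r=1/|w-w'|$ we have
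$$
|g(w)-g(w')|\,\|J_1\|_{rw}\leq\|J_w\|_{rw}+C\|J_{w'}\|_{rw'}\ .
$$
Since $J_1\notin S(w)$, the convex function $r\mapsto\|J_1\|_{rw}$ grows at least linearly. Hence, for $w'$ close to $w$,
$$
\frac{|g(w)-g(w')|}{|w-w'|}\leq C(w)\bigl(\|J_w\|_{rw}+\|J_{w'}\|_{rw'}\bigr)\ .
$$
The right-hand side is bounded as $w'\to w$. So the monotone function $g$ has finite upper derivative everywhere, and is therefore absolutely continuous. By Egorov's theorem, $\|J_w\|_{rw}\to0$ uniformly on sets of almost full measure. At the density points of these sets where $g'$ exists, the same inequality gives $g'=0$. This proves the claim.

Suppose now that the closed convex cone of directions with $S(w)=T_P$ contains no line. Its complement in the circle is connected and has length greater than $\pi$, and on it $S(w)$ is spanned by a single field $J$. Then $|J|$ is bounded on $F$, hence constant. This is impossible, since $\|J\|_{rw}\to0$ for almost every $w$ in this complement.
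\end{proof}

\section{Singular flats}\label{singular:sec}
We first treat the reducible subspaces of small codimension.

\begin{prop}\label{hyper:prop}
Suppose that $M$ has rank one. Then there are finitely many $\Gamma$-orbits of reducible subspaces of codimension one, and they are periodic.
\end{prop}

\begin{proof}
Let $K$ be a stratum of such subspaces with $D(K)>0$. All their tangent vectors are tangent to flats. By~(C), the map $\vv\mapsto v_1$ is nowhere a submersion, so the restriction of $T_P$ to any geodesic has rank at most one. The ratio of two elements of $T_P$ is thus constant along geodesics, and $D(K)=1$. By Lemma~\ref{volume:lem}--(2), the stratum is degenerate, so the generator of $T_P$ is parallel on $P$. Hence nearby members are parallel and $X=P\times\R$, a contradiction.
\end{proof}

From now until the end of Section~\ref{regular:sec} we assume that $M$ has rank one and dimension five.

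\begin{prop}\label{three:prop}
There are finitely many $\Gamma$-orbits of reducible $3$-dimensional subspaces which lie in no reducible subspace of codimension one, and they are periodic.
\end{prop}

\begin{proof}
Let $K$ be a stratum of such subspaces with $D(K)>0$. We may assume that its members are all flat or all non-flat. If $\ell$ is a line in the direction of the Euclidean factor of a member $P$, then $\Par(\ell)=P$, by our hypothesis on $P$.

Let $K'$ be the set of frames for which $v_1$ is tangent to the Euclidean factor. Suppose that for every $\vv\in K'$ some non-zero $J\in T_P$ is parallel along $c_\vv$. Then $J$ is parallel along all the lines parallel to $c_\vv$, which fill $P$, and it is non-zero at a dense set of points. Lemma~\ref{integrate:lem} then contradicts $\Par(\ell)=P$. So there is a frame in $K'$ along whose geodesic no non-zero field is parallel, and we work near it. In particular $K$ is non-degenerate. By Lemma~\ref{volume:lem} and~(C) we have $D(K)=2$, and Lemma~\ref{two:lem} applies.

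Suppose first that $P=\R^3$. The directions along which all the elements of $T_P$ are parallel form a proper linear subspace $E(P)$. It meets every plane non-trivially, so it is a plane. Locally, the frames with $v_1\in E(P)$ form a hypersurface $K''$ of $K$. The tangency of $\xi_J(\vv)$ to $K''$ is one linear condition on $J$, which does not depend on the base point. Since $\dim T_P=2$, Lemma~\ref{integrate:lem} applies to $K''$, and again contradicts $\Par(\ell)=P$.

Suppose now that $P=\R\times Y$ with $Y$ non-flat. Take $0\neq J\in T_P$. It is not parallel along the vertical lines $\R\times\{y\}$, so we may assume that $|J|(s,y)\to\infty$ as $s\to+\infty$. On each flat $\R\times c$, the function $|J|$ is constant in the non-vertical direction given by Lemma~\ref{two:lem}. Hence, for large $b$, the function
$$
y\mapsto\max\{s:|J|(s,y)\leq b\}
$$
is defined on all of $Y$ and is affine along every geodesic. As $Y$ is irreducible, it is constant. Thus the directions given by Lemma~\ref{two:lem} are horizontal, and $J$ is parallel along the slices $\{s\}\times Y$. Applying Lemma~\ref{integrate:lem} to the frames with $v_1,v_2$ horizontal, we find a member $P$ such that $\Par(Y)\supsetneq P$. But $\Par(Y)$ is reducible, so this contradicts either~(C) or our hypothesis on $P$.
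\end{proof}

Let $\mathcal H$ be the collection of the periodic subspaces provided by Propositions~\ref{hyper:prop} and~\ref{three:prop}. Every reducible subspace of dimension at least three lies in an element of $\mathcal H$. We call a flat \emph{singular} if it lies in an element of $\mathcal H$, and \emph{regular} otherwise.

\begin{lemma}\label{line:lem}
Let $H$ be a reducible subspace, and let $F$ be a flat which is not contained in $H$. If some line of $F$ is at bounded distance from $H$, then $F$ is singular.
\end{lemma}

\begin{proof}
This line $\ell$ is parallel to a line of $H$, which lies in a flat $F'\subseteq H$. The reducible subspace $\Par(\ell)$ contains both $F$ and $F'$, so it has dimension at least three.
\end{proof}

We say that a flat is \emph{toral} if it lies in a periodic $k$-flat for some $k\geq2$. Suppose that $H=\R^k\times Y$ is periodic, where $k\geq1$ and $Y$ is irreducible and non-flat. We denote by $\Gamma_H=\Z^k\times\Lambda$ the group given by~(D). The manifold $Y/\Lambda$ has dimension two or three, hence rank one. By Proposition~\ref{hyper:prop}, the flats of $Y$, if there are any, are periodic and fall into finitely many orbits. We denote by $\mathcal F$ the set of their unit tangent vectors in the unit tangent bundle $SY/\Lambda$. By Lemma~\ref{integrate:lem}, every stratum of geodesics in $(SY/\Lambda)\setminus\mathcal F$ is non-degenerate. By Lemma~\ref{volume:lem}, it has dimension $1$, $3$ or $5$.

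\begin{lemma}\label{small:lem}
Let $\widetilde K$ be a lift of a stratum of singular flats with transverse dimension $D\leq3$. Then one of the following holds.
\begin{enumerate}
\item[(a)] Every flat in the closure of $\widetilde K$ is toral.
\item[(b)] We have $D\geq2$, and the flats of $\widetilde K$ lie in a periodic subspace $H=\R^k\times Y$ as above, with $k=2$ if $D=3$. The unit vectors tangent to their projections to $Y$, with those in $\mathcal F$ removed, form a $3$-dimensional set $\mathcal A\subseteq SY/\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the flats of $\widetilde K$ lie in one $H\in\mathcal H$, and we regard $\widetilde K$ as a lift of a stratum in a compact quotient of $H$. If $H$ is flat, then (a) holds.

Suppose that $H=\R^k\times Y$. The set $\mathcal A$ is subanalytic and invariant, and $\dim\mathcal A\leq D+1\leq4$. So it has dimension three or at most one. In the latter case, every flat in the closure of $\widetilde K$ projects to a point, or into one of a locally finite collection of periodic lines and flats of $Y$. This gives (a). If $\dim\mathcal A=3$, then $D\geq2$. If moreover $k=1$, then the generic flat of $\widetilde K$ has the form $\R\times c$, so $D=2$. This gives (b).

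The remaining case is that of a product $H=Y_1\times Y_2$ of non-flat surfaces. Flats have the form $c_1\times c_2$, and the fields in $T_F$ are pairs $(J_1,J_2)$ of normal Jacobi fields along $c_1$ and $c_2$. If $c_i$ is constant on $\widetilde K$, then $J_i=0$. If it is not, then the lines $c_i$ sweep out an open set. The curvature of $Y_i$ is then not identically zero along a generic $c_i$, so no non-zero $J_i$ is parallel. Hence the stratum is non-degenerate, and $D\in\{0,2\}$ by Lemma~\ref{volume:lem}.

If $D=0$, then (a) holds. If $D=2$, then Lemma~\ref{two:lem} shows that one of the two lines, say $c_2$, is constant. So $\widetilde K$ is an open set of framed flats of $Y_1\times c_2$. Its boundary has transverse dimension at most one, hence zero by what we have just proved, and so it has codimension two. Therefore $\widetilde K$ is dense in a component of the space of framed flats of $Y_1\times c_2$. It follows that $Y_1\times c_2$ is periodic, and we are in the previous case.
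\end{proof}

\section{Regular flats}\label{regular:sec}
To prove Theorem~\ref{flats:thm}, it remains to show that every stratum of regular flats has transverse dimension zero. Throughout this section we suppose that $N$ is such a stratum with $D(N)>0$, and we derive a contradiction.

By Lemmas~\ref{integrate:lem} and~\ref{line:lem}, the stratum $N$ is non-degenerate. By Lemma~\ref{volume:lem} and~(C), we have $D(N)\leq4$. Let $\Sigma$ be the family of the singular flats in $\overline N$. Then $D(\Sigma)\leq3$, so Lemma~\ref{small:lem} applies to all its strata. We identify each framed flat with $\R^2$ by means of its frame.

\subsection{Flats in the boundary}

\begin{lemma}\label{nontoral:lem}
The family $\Sigma$ contains a flat which is not toral.
\end{lemma}

\begin{proof}
We first show that $\Sigma$ is non-empty. Let $F_i\to F$ be members of $N$ with $F_i\neq F$. By Lemma~\ref{line:lem}, the convex function $d(\cdot,F)$ is unbounded on $F_i$. Let $z_i\in F_i$ be a point closest to the origin where it equals $1$. Then $|z_i|\to\infty$. Translate $z_i$ into a compact set by $\Gamma$ and pass to a limit. We get a member of $\overline N$ which contains a line at constant distance $1$ from another flat, and which is therefore singular.

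Suppose now that all the members of $\Sigma$ are toral, and let $F$ be one of them. Let $E\supseteq F$ be a periodic $k$-flat of minimal dimension, and let $A<\Gamma$ be an abelian group acting on $E$ cocompactly by translations. After passing to a finite index subgroup, we may assume that the subspace $H=\Min(A)$ is also the minimal set of every finite index subgroup of $A$. It splits off $E$ as a factor.

Let $F_i\to F$ be members of $N$. They are regular, so $d(\cdot,H)$ is unbounded on each of them. Let $z_i\in F_i$ be a point closest to the origin with $d(z_i,H)=1$, and set $r_i=|z_i|\to\infty$. Translate $z_i$ into a compact set by the centralizer of $A$, which preserves $H$ and fixes $\partial E$ pointwise. In the limit we get a member $F'$ of $\overline N$ with a line at distance $1$ from $H$. By Lemma~\ref{line:lem}, $F'$ is a member of $\Sigma$.

We may assume that $z_i/r_i\to u$. Let $w\in\R^2$ be a unit vector with $\langle w,u\rangle<0$. Let $b_+$ and $b_-$ be the Busemann functions of the points of $\partial F$ in the directions $w$ and $-w$, normalized so that their sum vanishes on $H$. On the disc of radius $r_i$ in $F_i$ both are convex, and their sum is at most $2$. Their gradients at the origin tend to $-w$ and $w$. Hence, uniformly on this disc,
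$$
b_+(x)=b_+(0)-\langle x,w\rangle+o(r_i)\ .
$$
The chord issuing from $z_i$ in the direction $w$ has length comparable to $r_i$. By convexity, the derivative of $b_+$ at $z_i$ in this direction tends to $-1$. So the rays of $F'$ and of $F$ in the direction $w$ are asymptotic. This holds for an open arc of directions $w$.

Let $E'\supseteq F'$ be a periodic $k'$-flat, and let $A'<\Gamma$ act on it cocompactly by translations. By~(B), the linear span of the translation vectors of $A\cap A'$ contains this arc of directions, and hence all the directions of $F$. By the minimality of $E$, the group $A\cap A'$ has finite index in $A$. Therefore $F'\subseteq\Min(A\cap A')=H$, a contradiction.
\end{proof}

So some lifted stratum $\widetilde K$ of $\Sigma$ satisfies Lemma~\ref{small:lem}--(b). We choose one of maximal transverse dimension, and we fix the corresponding $H=\R^k\times Y$ and $\mathcal A$. Let $\Sigma'$ be the set of the flats of $H$ which are limits of members of $\Sigma$ not contained in $H$.

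\begin{lemma}\label{limits:lem}
Every flat in $\Sigma'$ is toral.
\end{lemma}

\begin{proof}
Such a flat lies in the closure of a lifted stratum $\widetilde K'$ of $\Sigma$ whose flats are not all contained in $H$. We may assume that $\widetilde K'$ satisfies Lemma~\ref{small:lem}--(b).

If $\widetilde K'$ has transverse dimension two, then the flats of its closure which lie in $H$ form a family of transverse dimension at most one. They are toral by Lemma~\ref{small:lem}.

If it has transverse dimension three, then its flats lie in a periodic subspace $H'=\R^2\times Y'$ different from $H$. By the choice of $\widetilde K$ we also have $H=\R^2\times Y$. It suffices to show that the periodic subspace $H\cap H'$ is flat. If it is not, then it is a non-flat totally geodesic hypersurface of $H$. Its tangent spaces are invariant under the curvature tensor, so it is the product of a line with $Y$. Likewise, it is the product of a line with $Y'$. Then $Y$ and $Y'$ are parallel, and $H=\Par(Y)=H'$, a contradiction.
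\end{proof}

Let $\mathcal B\subseteq SY/\Lambda$ be the union of $\mathcal F$ with the set of the unit vectors tangent to the projections of the flats in $\Sigma'$. By Lemma~\ref{limits:lem} and~(B), the subanalytic set $\mathcal B\setminus\mathcal F$ consists of closed geodesics which lie in no flat. There are countably many of these, so it has dimension at most one. We can thus fix a $3$-dimensional stratum $\mathcal A_0$ of $\mathcal A\setminus\mathcal B$.

\begin{lemma}\label{return:lem}
Some geodesic in $\mathcal A_0$ returns to a compact subset of $\mathcal A_0$ at arbitrarily large positive times.
\end{lemma}

\begin{proof}
The compact family $\overline{\mathcal A_0}\setminus\mathcal A_0$ has transverse dimension at most one. Its strata of transverse dimension one are degenerate, by Lemma~\ref{volume:lem}--(2). Hence each connected component of its preimage in $SY$ consists of mutually parallel geodesics, with a common forward endpoint. These components are countable in number and uniformly separated.

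Suppose that the lemma fails. Then each geodesic $c$ of $Y$ coming from $\mathcal A_0$ approaches one component as $t\to+\infty$. If $\zeta$ is the forward endpoint of this component, then the angle at $c(t)$ between $c'(t)$ and $\zeta$ tends to zero. This angle is non-decreasing, so $c(+\infty)=\zeta$. By Baire's theorem, the geodesics in some open subset of a lift of $\mathcal A_0$ have a common forward endpoint, so all their deformation fields are stable. But by Lemma~\ref{volume:lem}--(3), almost all of them have a non-zero deformation field which tends to zero as $t\to-\infty$. Such a field is not stable.
\end{proof}

\subsection{Leaving a neighbourhood of $H$}
Fix a geodesic $c$ of $Y$ and times $t_j\to\infty$ such that the vectors $c'(t_j)$ project into a compact set $G\subseteq\mathcal A_0$. Let $F_\infty\subseteq H$ be a member of $\Sigma$ which projects onto $c$. We frame it so that the projection is $(s,h)\mapsto c(as)$, with $0<a\leq1$. We call $e_1=(1,0)$ the \emph{horizontal} direction and $h$ the \emph{height}. Let $F_i\to F_\infty$ be members of $N$. For $\delta>0$, consider the convex set
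$$
C_i=\{x\in F_i: d(y,H)\leq\delta\text{ for all }y\in F_i\text{ with }|y-x|\leq1\}\ .
$$
It contains no line, by Lemma~\ref{line:lem}.

Let $\psi\colon X\to Y$ be the nearest point projection to $H$, followed by the projection to $Y$. This map is $1$-Lipschitz. By the convexity of the distance, it sends every segment whose endpoints are $\delta$-close to $H$ to a path which is pointwise $\delta$-close to the constant speed geodesic with the same endpoints. Set $R=3/a+2$ and $\rho=R+1$.

\begin{lemma}\label{exit:lem}
Let $0<\varepsilon<a/100$. If $\delta\in(0,\varepsilon)$ is small enough, then the following hold for every $j$ and all $i$ large enough in terms of $j$ and $\delta$.
\begin{enumerate}
\item If $x\in C_i$ and $d(\psi(x),c(t_j))\leq\rho$, then there is $\tau$ with $|\tau-t_j|\leq\rho+1$ such that
$$
d\bigl(\psi(x+se_1),c(\tau+as)\bigr)\leq\varepsilon\qquad\text{for }|s|\leq1\ .
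$$
\item There is $z\in\partial C_i$ with $d(\psi(z),c(t_j))\leq\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_0=(t_j/a,0)$. For large $i$ we have $x_0\in C_i$, and $\psi(x_0+se_1)$ is $\delta$-close to $c(t_j+as)$ for $|s|\leq1$.

(1): Consider the map
$$
\Psi\colon[-1,1]\times[0,1]\to Y\ ,\qquad\Psi(s,\sigma)=\psi\bigl((1-\sigma)x_0+\sigma x+se_1\bigr)\ .
$$
It sends segments $\delta$-close to constant speed geodesics, and its four corners are within $\rho+2$ of $c(t_j)$. Suppose that the statement fails along a sequence with $\delta\to0$. After translating by $\Lambda$, we may assume that the vectors $c'(t_j)$ converge to a lift $v$ of an element of $G$. The maps $\Psi$ then subconverge to a map which sends segments to constant speed geodesics, and whose side $\sigma=0$ is $s\mapsto c_v(as)$. Such a map has parallel differential, so its image is a flat parallelogram or lies in $c_v$. Since $v$ is tangent to no flat, the limit is $(s,\sigma)\mapsto c_v(as+b\sigma)$ with $|b|\leq\rho$. This is a contradiction.

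(2): Let $W$ be the set of the points of $C_i$ at distance at most $1$ from $\R^k\times\{c(t_j)\}$. It is closed and convex, it contains $x_0$, and $\psi(W)$ lies in the unit ball around $c(t_j)$. Along a horizontal chord of $W$ of length $l\geq1$, the first unit step moves $\psi$ by at most $2/l+\delta$. By (1), it moves $\psi$ by at least $a-2\varepsilon$. So these chords have bounded length.

If $W$ contained points of arbitrarily large positive and negative height, then the segments joining them would cross the chord at height zero, and would subconverge to a line in $C_i$. So we may assume that the height is bounded above on $W$. Choose $x\in W$ whose height differs from the supremum by less than $1$.

Suppose that the disc of radius $R$ around $x$ lies in $C_i$. Then (1) applies at all the points $x+(s,1)$ with $|s|\leq R-1$. For $s=0$ we have $|\tau-t_j|\leq2+\varepsilon$, and each unit step in $s$ changes $\tau$ by $a$, up to an error of $2\varepsilon$. So one of these points is sent by $\psi$ within $\varepsilon$ of $c(t_j)$. It belongs to $W$, against the choice of $x$. Therefore the disc meets $\partial C_i$, and any point $z$ of the intersection has the required property.
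\end{proof}

We can now reach the contradiction. Fix $\varepsilon$ and $\delta$ as in Lemma~\ref{exit:lem}. For every integer $l$, part (2) gives an index $i$ and $l$ points of $\partial C_i$, associated to widely separated times $t_j$, whose mutual distances are at least $l$. By Ramsey's theorem, applied to the directions of the segments joining them, three of these points form an angle which tends to $\pi$ as $l\to\infty$.

Translate the middle point into a compact set by $\Gamma_H$, and let $l\to\infty$. We obtain a member $F^\delta$ of $\overline N$ which contains a line within distance $\delta$ of $H$. The maximal distance from $H$ on its unit disc is exactly $\delta$, so $F^\delta\not\subseteq H$. By Lemma~\ref{line:lem}, $F^\delta$ is a member of $\Sigma$. By Lemma~\ref{exit:lem}--(1), the path $s\mapsto\psi(se_1)$, $|s|\leq1$, on $F^\delta$ is $\varepsilon$-close to a path $c_v(as)$, where $v$ projects into the compact set
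$$
G'=\bigcup_{|t|\leq\rho+1}\varphi_t(G)\subseteq\mathcal A_0\ .
$$
Finally, let $\varepsilon$ and $\delta$ tend to zero. The flats $F^\delta$ subconverge to a flat in $\Sigma'$ whose projection to $Y$ is tangent to a vector of $G'$. This is impossible, because $\mathcal A_0\cap\mathcal B=\emptyset$.

Thus there are only finitely many orbits of regular flats, and they are periodic. Together with representatives of the orbits in $\mathcal H$, they give the subspaces required by Theorem~\ref{flats:thm}.\qed

\section{A bounded cocycle for the fundamental class}\label{cocycle:sec}
Let now $M=X/\Gamma$ be as in Theorem~\ref{criterion:thm}. Choose an orbit $O=\Gamma p$ and $0<r\leq1/10$ such that the closed $r$-neighbourhood $U$ of $O$ meets no flat triangle, and hence no flat strip. For $x\neq q$, we denote by $v_q(x)$ the unit vector at $q$ pointing to $x$.

\begin{lemma}\label{compact:lem}
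There are constants $0<\theta<\eta<\pi/4$ and $L_0$ with the following properties.
\begin{enumerate}
\item If $y\in U$ and $\angle_y(x,x')\geq\pi-2\eta$, then $d(y,[x,x'])\leq r/10$.
\item Suppose that $y\in U$, that $x,x'$ are at distance at least $1$ from $y$, and that the triangle $yxx'$ has angle sum at least $\pi-\theta$. Then $\angle_y(x,x')\leq\eta$ or $\angle_y(x,x')\geq\pi-\eta$.
\item Let $\gamma,\gamma'$ be unit speed geodesics issuing from the same point. Suppose that $\gamma(t)\in U$ for some $t\geq L_0$, and that $d(\gamma(t'),\gamma'(t'))\leq4r$ for some $t'\geq t+L_0$. Then $d(\gamma(t),\gamma'(t))\leq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we take a sequence of counterexamples and pass to a limit, using the compactness of $U/\Gamma$.

(1): In the limit, $x$ and $x'$ are finite or ideal points on opposite sides of $y$ on a line. If one of them is finite, then the segments converge to a subset of this line containing $y$. If both are ideal, then the segments pass arbitrarily close to $y$, because the line bounds no flat strip~\cite[Lemma III.3.1]{Ballmann}.

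(2): Cutting a triangle along a segment from a vertex to the opposite side does not decrease the angle sum of either piece. So we may assume that $x,x'$ are at distance $1$ from $y$. The limit is then a non-degenerate triangle with angle sum $\pi$, which spans a flat triangle.

(3): In the limit we get two geodesics at bounded non-zero distance, one of which meets $U$. They take the same values under a limit of the normalized distance functions from the common origin, so they are not reparametrizations of each other. Hence they bound a flat strip.
\end{proof}

Fix $L>L_0+20$ such that $2(n+1)/L<\sin^2(\theta/2)$. Give the points of $O$ independent uniform labels in $[0,1]$. Let $\Pi\subseteq O$ be the set of the points whose label is smaller than all the other labels within distance $L$. The law of $\Pi$ is $\Gamma$-invariant, its points are more than $L$ apart, and $\kappa=\mathbb P(p\in\Pi)$ is positive.

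\subsection{Shadows}
Fix $q\in\Pi$, and let $\gamma_x$ be the unit speed geodesic from $q$ to $x$. For $q'\in\Pi\setminus\{q\}$ and $t=d(q,q')$, the \emph{shadow} of $q'$ is
$$
\Sh_q(q')=\{x\in X: d(q,x)\geq t,\ d(\gamma_x(t),q')\leq r\}\ .
$$
We say that a subset of $\Pi\setminus\{q\}$ is \emph{linked} if any two of its points are joined by a finite chain in it such that consecutive shadows intersect. The next lemma is a variant of the chain argument of~\cite[Section 4]{BBFS}.

\begin{lemma}\label{chain:lem}
A non-empty linked set has a unique point $q^*$ nearest to $q$. If $t=d(q,q^*)$ and $x$ lies in the shadow of a point of this set, then $d(\gamma_x(t),q^*)\leq2r$.
\end{lemma}

\begin{proof}
It suffices to treat finite sets, and we argue by induction on their size. Let $q^*$ be a nearest point, and consider a maximal linked subset of the remaining points. Let $q'$ be its nearest point and $t'=d(q,q')\geq t$. Some $y\in\Sh_q(q^*)$ also lies in the shadow of a point of this subset. By induction $d(\gamma_y(t'),q')\leq2r$, so
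$$
L<d(q^*,q')\leq t'-t+3r\ .
$$
Thus $t'\geq t+L_0$, which gives uniqueness. If $x$ lies in any shadow of the subset, then $d(\gamma_x(t'),\gamma_y(t'))\leq4r$ by induction. Lemma~\ref{compact:lem}--(3) gives $d(\gamma_x(t),\gamma_y(t))\leq r$, and the claim follows.
\end{proof}

We define $\pi_q\colon X\to T_qX$ as follows. If $x\in\Sh_q(q')$, then $\pi_q(x)=v_q(q^*)$, where $q^*$ is the nearest point of the maximal linked set containing $q'$. If $x\neq q$ lies in no shadow, then $\pi_q(x)=v_q(x)$. Finally, $\pi_q(q)=0$. The map $\pi_q$ is constant on every shadow, and agrees with $v_q$ on the punctured ball of radius $L$ around $q$. By Lemma~\ref{chain:lem},
\begin{equation}\label{close:eq}
|\pi_q(x)-v_q(x)|\leq1/L\qquad\text{for all }x\neq q\ .
\end{equation}

\subsection{The local cocycles}
For $u_0,\dots,u_n\in\R^n$, set $s(u_0,\dots,u_n)=\pm1$ if the affine simplex $[u_0,\dots,u_n]$ contains the point $(\tau,\tau^2,\dots,\tau^n)$ in its interior for all small $\tau>0$. The sign is the orientation of the simplex. Set $s(u_0,\dots,u_n)=0$ otherwise. For small $\tau$ this point avoids any given finite collection of proper affine subspaces, so $s$ is a cocycle. It vanishes if two entries coincide, and also if $0$ is not in their convex hull.

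We identify $T_pX$ with $\R^n$ preserving the orientation, and we transport $s$ by $\Gamma$ to the tangent spaces at the points of $O$. For $q\in\Pi$ we obtain the cocycle
$$
\beta_q(x_0,\dots,x_n)=s\bigl(\pi_q(x_0),\dots,\pi_q(x_n)\bigr)\ .
$$

\begin{lemma}\label{sum:lem}
There is a constant $B$, independent of $\Pi$, such that
$$
\sum_{q\in\Pi}|\beta_q(x_0,\dots,x_n)|\leq B\qquad\text{for all }x_0,\dots,x_n\in X\ .
$$
\end{lemma}

\begin{proof}
We count the points $q$ with $\beta_q(x_0,\dots,x_n)\neq0$, after discarding the at most $n+1$ points which are within distance $2$ of some $x_i$. By~\eqref{close:eq}, for each of them some convex combination of the vectors $v_q(x_i)$ has norm at most $1/L$. Divide the simplex of coefficients into finitely many cells of $\ell^1$-diameter at most $1/L$. It then suffices to bound the size of a set $\Pi_0$ of such points for which
$$
\Bigl|\sum_i\lambda_iv_q(x_i)\Bigr|\leq2/L\qquad\text{for all }q\in\Pi_0\ ,
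$$
with fixed convex coefficients $\lambda_i$. After reordering, $\lambda_0\geq1/(n+1)$.

For distinct $q,q'\in\Pi_0$, set $\alpha_i=\angle_q(q',x_i)$ and $\alpha_i'=\angle_{q'}(q,x_i)$. Since $\alpha_i+\alpha_i'\leq\pi$, we have
$$
2\lambda_0\cos^2\frac{\alpha_0+\alpha_0'}{2}\leq\sum_i\lambda_i(\cos\alpha_i+\cos\alpha_i')\leq\frac4L\ .
$$
The choice of $L$ gives $\alpha_0+\alpha_0'\geq\pi-\theta$. By Lemma~\ref{compact:lem}--(2), one of these two angles is at least $\pi-2\eta$. Being obtuse, it is the angle at the point which is closer to $x_0$.

Take any finite subset of $\Pi_0$, and let $q_1$ be its point farthest from $x_0$. By Lemma~\ref{compact:lem}--(1), each of its points $q_j$ is within $r/10$ of a point $y_j$ of the segment $[q_1,x_0]$. We number them in the order in which the $y_j$ occur on this segment. For $i=0,1,2$, the angle $a_i(j)=\angle_{y_j}(x_i,x_0)$ is non-decreasing in $j$. If there are more than $4\pi/\theta+3$ points, then for some $j$ we have
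$$
a_i(j+1)-a_i(j-1)\leq\theta\qquad\text{for }i=0,1,2\ .
$$
The triangle $y_{j-1}y_{j+1}x_i$ then has angle sum at least $\pi-\theta$. By Lemma~\ref{compact:lem}--(2), either $a_i(j+1)\leq2\eta$ or $a_i(j-1)\geq\pi-\eta$.

In the first case, Lemma~\ref{compact:lem}--(1) shows that $[y_j,x_i]$ passes within $r/10$ of $y_{j+1}$. So $[q_j,x_i]$ passes within $3r/10$ of $q_{j+1}$, and $x_i\in\Sh_{q_j}(q_{j+1})$. In the second case we get in the same way that $x_i\in\Sh_{q_j}(q_{j-1})$. Two of the three points $x_0,x_1,x_2$ therefore lie in the same shadow, and $\beta_{q_j}(x_0,\dots,x_n)=0$. This contradiction bounds the size of $\Pi_0$.
\end{proof}

The construction of $\beta_q$ is measurable in $\Pi$ and commutes with $\Gamma$. By Lemma~\ref{sum:lem}, the expectation
$$
\beta=\mathbb E\Bigl[\sum_{q\in\Pi}\beta_q\Bigr]
$$
is a bounded $\Gamma$-invariant cocycle on $X^{n+1}$. Evaluating it on the vertices of lifted simplices, we get a bounded singular cocycle on $M$.

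Let $\mathcal T$ be the lift to $X$ of an oriented triangulation of $M$, with simplices of diameter at most $1$. By~\eqref{close:eq}, $\beta_q$ vanishes on every simplex which misses the ball of radius $10$ around $q$. On the vertices of the remaining simplices, $\pi_q$ agrees with $v_q$ away from $q$. So the sum of $\beta_q$ over $\mathcal T$ is the degree of $v_q$ on the boundary of the chain formed by these simplices, which is $1$. By invariance,
$$
\langle\beta,[M]\rangle=\mathbb E\Bigl[\mathbf 1_{\{p\in\Pi\}}\sum_{\sigma\in\mathcal T}\beta_p(\sigma)\Bigr]=\kappa\ .
$$
Hence $\|M\|\geq\kappa/B>0$, and Theorem~\ref{criterion:thm} is proved.\qed

\subsection{Analytic five-manifolds}
Let finally $M$ be as in Theorem~\ref{main:thm}. Simplicial volume is multiplicative under finite coverings, so we may pass to such coverings freely. If $X$ has a Euclidean factor, then by~(D) a finite covering of $M$ is homotopy equivalent to a product with a circle, and $\|M\|=0$.

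Suppose that $X$ has no Euclidean factor. If $X$ is symmetric, then $\|M\|>0$ by~\cite{LS,BK}. If $M$ has rank one, then by Theorem~\ref{flats:thm} and~(B) the flats of $X$ lie in a locally finite union of proper subspaces. By~(A), the complement of this union meets no flat triangle, so $\|M\|>0$ by Theorem~\ref{criterion:thm}.

In the remaining case, (C) and (D) show that a finite covering of $M$ is a Riemannian product $M_2\times M_3$ of an oriented surface and an oriented $3$-manifold, both of rank one. The universal covering of $M_2$ is not flat, and the flats in that of $M_3$ are locally finite by Proposition~\ref{hyper:prop}. So Theorem~\ref{criterion:thm} applies to both factors, and $\|M_2\times M_3\|\geq\|M_2\|\cdot\|M_3\|>0$ by~\cite{Gromov}. The proof of Theorem~\ref{main:thm} is complete.\qed

\end{document}
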